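# Free solvable groups are bi-interpretable with arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every non-abelian free solvable group of finite rank is regularly bi-interpretable with the ring $\mathbb Z$. Hence a single sentence determines it among finitely generated groups, and the groups elementarily equivalent to it are exactly its non-standard models. This was known in derived length 2. The same holds for all non-abelian finitely generated rigid groups and all non-nilpotent free polynilpotent groups of finite rank. We also show that $\mathbb Z^k\wr Q$ is quasi-finitely axiomatizable for every finitely presented group $Q$ with an element of infinite order.

## 1. Introduction

Let $S_{r,d}=F_r/F_r^{(d)}$ be the free solvable group of rank $r$ and derived length $d$. We solve the first-order classification problem for these groups: we describe all groups elementarily equivalent to $S_{r,d}$.

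A finitely generated group $G$ is *quasi-finitely axiomatizable* (QFA) if some sentence has $G$ as its only finitely generated model, up to isomorphism.

The word problem of $G$ is *arithmetical* if the set of codes of trivial words is definable in the ring $\mathbb Z$. This holds for every recursively presented group. In this case "words modulo trivial words" is an interpretation of $G$ in $\mathbb Z$. We write $G(\mathcal R)$ for the structure that the same formulas define in a ring $\mathcal R$. The groups $G(\widetilde{\mathbb Z})$ with $\widetilde{\mathbb Z}\equiv\mathbb Z$ are the *non-standard models* of $G$.

Following [DM], such a group is *regularly bi-interpretable with $\mathbb Z$* if two conditions hold:

- Fixed formulas interpret a ring $\mathcal N_{\bar y}\cong\mathbb Z$ in $G$, for all parameters $\bar y$ in some non-empty set definable without parameters.
- Both composite interpretations are isomorphic to the original structures, by maps definable uniformly in the parameters.

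### Previous results

Malcev [Ma] proved that the theory of $S_{r,d}$ is undecidable for $r,d\ge2$. Rogers, Smith and Solitar [RSS] showed that the free solvable groups of finite rank have different theories. Myasnikov and Romanovskii [MR2] showed that they are determined by the types they realize, which is more information than the theory.

Much more is known for metabelian groups.

- Khélif [Kh] proved bi-interpretability with $\mathbb Z$, with parameters, for $BS(1,k)$ and $S_{2,2}$. Kharlampovich, Myasnikov and Sohrabi [KMS] gave a proof for all $S_{r,2}$.
- Regular bi-interpretability and the first-order classification are due to Kharlampovich and Miasnikov [KM] for $S_{r,2}$, and to Daniyarova and Myasnikov [DM] for $BS(1,k)$.
- Kharlampovich, Miasnikov and Osin [KMO] proved the same for $\mathbb Z^m\wr\mathbb Z^n$ in 2026, answering a problem of [KMS].

These proofs use the commutativity of the group ring that acts on the derived subgroup. To my knowledge, for $d\ge3$ it was not even known whether a finitely generated group elementarily equivalent to $S_{r,d}$ must be isomorphic to it.

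### New results

**Theorem A.** *Let $r,d\ge2$ and $G=S_{r,d}$. Then $G$ is regularly bi-interpretable with $\mathbb Z$, and the following hold.*

1. *$G$ is QFA.*
2. *Every orbit of $\operatorname{Aut}(G)$ on finite tuples is definable without parameters. In particular, $G$ is a prime and homogeneous model of its theory.*
3. *A group is elementarily equivalent to $G$ if and only if it is isomorphic to $G(\widetilde{\mathbb Z})$ for some $\widetilde{\mathbb Z}\equiv\mathbb Z$. The ring $\widetilde{\mathbb Z}$ is unique up to isomorphism.*
4. *For each $n$, the relation $g\in\langle h_1,\dots,h_n\rangle$ is definable in $G$.*

By (2), the set of bases of $S_{r,d}$ is definable. Section 5 describes the groups $S_{r,d}(\widetilde{\mathbb Z})$ algebraically. Theorem A is a special case of the next result.

**Theorem B.** *Let $G$ be a finitely generated group with arithmetical word problem. Let $K\neq1$ be a nilpotent normal subgroup such that $Q=G/K$ is non-trivial, torsion-free and solvable. Suppose that each factor of the upper central series of $K$ embeds in a free $\mathbb ZQ$-module. Then all conclusions of Theorem A hold for $G$.*

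The hypothesis on the word problem is necessary, since every finitely generated group interpretable in $\mathbb Z$ satisfies it.

A group is *rigid* [MR1] if it has a normal series $G=G_1>\dots>G_{m+1}=1$ in which each $G_i/G_{i+1}$ is abelian and torsion-free as a $\mathbb Z[G/G_i]$-module. Examples are the iterated wreath products of free abelian groups and all subgroups of free solvable groups.

**Corollary C.** *The conclusions of Theorem A hold for every non-nilpotent free polynilpotent group of finite rank, and for every non-abelian finitely generated rigid group.*

For restricted wreath products we can allow torsion and, in part, drop solvability.

**Theorem D.** *Let $k\ge1$, let $Q$ be finitely generated, and let $G=\mathbb Z^k\wr Q$.*

1. *If $Q$ is infinite and solvable with arithmetical word problem, then all conclusions of Theorem A hold for $G$.*
2. *If $Q$ is finitely presented and has an element of infinite order, then $G$ is QFA and prime.*

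### Method

We start from the key idea of [DM]: an operation can be defined by testing its value against an infinite definable family of congruences. There, multiplication by an integer $z$ is recovered from

$$t^{nz}-1\equiv z\,(t^n-1)\pmod{(t^n-1)^2}.\tag{1}$$

Combined with the substitutions $t\mapsto a\in\mathbb Z$, familiar from the metabelian case [Kh, KMS], this defines the action of polynomials in one group element $t$. Substituting integers cannot handle a non-commutative group ring.

The new step is to use congruences in the single variable $t$ to code arbitrary finite sequences of group elements (Lemma 5) and to define sums of unbounded length (Lemma 6). Together these define the action of the whole group ring.

## 2. A criterion

From now on, *definable* means definable with parameters in the ambient group $G$. Quotients of definable sets by definable equivalence relations also count as definable.

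A *copy of arithmetic* is a definable ring $\mathcal N\cong\mathbb Z$, which we identify with $\mathbb Z$. Let $F$ be a free group of finite rank. By Gödel coding, we regard finite sequences of integers, integer polynomials, and elements of $F$ and $\mathbb ZF$ as elements of $\mathcal N$. All arithmetical relations among them are then definable. In particular, it makes sense to ask whether a homomorphism from $F$ to a definable group is definable.

This section adapts arguments of Khélif and Nies [Kh, Ni] and of [DM]. We include the proofs for completeness.

**Lemma 1.** *Let $Q$ be an infinite finitely generated group with arithmetical word problem. There is a sentence $\tau_Q$, true in $\mathbb Z$, with the following property. If $\mathcal R\models\tau_Q$, then $Q(\mathcal R)$ is a group, and if this group is finitely generated then $\mathcal R\cong\mathbb Z$.*

*Proof.* The word length $\ell$ on $Q$ is arithmetical. Let $\tau_Q$ say that:

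- $\mathcal R$ is a discretely ordered commutative ring whose non-negative elements are the sums of four squares;
- $Q(\mathcal R)$ is a group;
- $\ell$ is an unbounded function $Q(\mathcal R)\to\mathcal R_{\ge0}$ with $\ell(gh)\le\ell(g)+\ell(h)$ and $\ell(g^{-1})=\ell(g)$.

Suppose that $\mathcal R\not\cong\mathbb Z$ and that $g_1,\dots,g_s$ generate $Q(\mathcal R)$. Choose $c\in\mathcal R$ larger than all standard integers and all $\ell(g_i)$. Every element has length at most $nc$ for some standard $n$. So $\ell$ is bounded by $c^2$, a contradiction. ∎

**Proposition 2.** *Let $G$ be a finitely generated group with arithmetical word problem. Suppose that $G$ has a copy of arithmetic for which some epimorphism $\varepsilon\colon F\to G$ is definable. Then all conclusions of Theorem A hold for $G$.*

*Proof.* Let $\bar x$ be the image of the basis of $F$. Every element of $G$ is a word in $\bar x$, so we may take $\bar x$ as the only parameters defining $\mathcal N$ and $\varepsilon$. Replace them by variables $\bar y$ to get $\mathcal N_{\bar y}$ and $\varepsilon_{\bar y}$. Let $\theta(\bar y)$ say:

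> $\mathcal N_{\bar y}$ is a ring satisfying $\tau_G$, and $\varepsilon_{\bar y}$ induces an isomorphism from $G(\mathcal N_{\bar y})$ onto the ambient group that takes the distinguished generators to $\bar y$.

Then $G\models\theta(\bar x)$. If $H$ is finitely generated and $H\models\theta(\bar y)$, then $\mathcal N_{\bar y}\cong\mathbb Z$ by Lemma 1. So $\bar x\mapsto\bar y$ extends to an isomorphism $G\to H$. The sentence $\exists\bar y\,\theta(\bar y)$ therefore proves (1).

Taking $H=G$ shows that $\theta$ defines the orbit of $\bar x$. The orbit of a tuple $\bar w(\bar x)$ is then defined by $\exists\bar y\,(\theta(\bar y)\wedge\bar z=\bar w(\bar y))$. Thus $G$ is a countable atomic model, and (2) follows.

For each $\bar y\in\theta(G)$, the map $\varepsilon_{\bar y}$ induces an isomorphism $G(\mathcal N_{\bar y})\to G$. For each $\bar p\in\theta(G(\mathbb Z))$, the ring $\mathcal N_{\bar p}$ is interpreted in $\mathbb Z$. The isomorphism $n\mapsto n\cdot1$ from $\mathbb Z$ onto it is definable in $\mathbb Z$ by recursion, uniformly in $\bar p$. This is regular bi-interpretability.

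Let $H\equiv G$ and choose $\bar y\in\theta(H)$. For every sentence $\psi$ true in $\mathbb Z$, the sentence "$\mathcal N_{\bar y}\models\psi$ whenever $\theta(\bar y)$" holds in $G$, hence in $H$. So $\mathcal N_{\bar y}\equiv\mathbb Z$, and $H\cong G(\mathcal N_{\bar y})$. Conversely, $\widetilde{\mathbb Z}\equiv\mathbb Z$ implies $G(\widetilde{\mathbb Z})\equiv G$. The uniform isomorphisms above transfer to $\widetilde{\mathbb Z}$, so $\widetilde{\mathbb Z}\cong\mathcal N_{\bar p}$ for every $\bar p\in\theta(G(\widetilde{\mathbb Z}))$. Hence the group determines the ring. This proves (3).

Finally, the relation in (4) is the image under $\varepsilon$ of an arithmetical relation on $F$. ∎

## 3. Sequences and sums from congruences

Let $Q$ be a definable group with an element of infinite order. It need not be solvable.

An *admissible module* is a definable abelian group $M$ with a definable left action of $Q$, such that $M$ embeds in a free $\mathbb ZQ$-module $P$. Neither $P$ nor the embedding has to be definable. Our formulas will mention only $M$, and $P$ serves to verify them.

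The module $P$ has a $\mathbb Z$-basis that $Q$ permutes freely. *Support* and *coefficients* refer to this basis. Every non-zero element of $P$ has finite stabilizer, because the stabilizer acts freely on the support.

If $t\in Q$ has infinite order, then $P$ is free over the unique factorization domain $\Lambda=\mathbb Z[t^{\pm1}]$. Working in each coordinate gives three facts.

**(F1)** Non-zero elements of $\Lambda$ act injectively on $P$. If $f,h\in\Lambda$ are coprime (have no common prime factor) and $hx\in fP$, then $x\in fP$. If $f_1,\dots,f_n$ are pairwise coprime, then $\bigcap_j f_jP=f_1\cdots f_nP$.

**(F2)** $\bigcap_{N\ge2}\big(NP+(t^N-1)P\big)=0$. Indeed, a non-zero Laurent polynomial remains non-zero in $(\mathbb Z/N)[t]/(t^N-1)$ for large $N$.

**(F3)** If $a\ge2$ is an integer, every non-zero element of $(t-a)P$ has a coefficient of absolute value at least $a$. Indeed, the lowest coefficient of a non-zero multiple of $t-a$ is divisible by $a$.

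**Lemma 3.** *If there is a non-zero admissible module, then $Q$ has a definable infinite cyclic subgroup $\langle t\rangle$ on which $(t^m,t^n)\mapsto t^{mn}$ is definable.*

*Proof.* Let $M$ be such a module. For $u\in Q$ put

$$C(u)=\{q\in Q:(q-1)M\subseteq(u-1)M\}.$$

These sets are uniformly definable. Each $C(u)$ is a subgroup containing $u$, since $qq'-1=(q-1)q'+(q'-1)$ and $q^{-1}-1=-(q-1)q^{-1}$.

Fix $0\ne e\in M$. By (F2) there is $u\in Q$ of infinite order with $e\notin(u-1)P$. The group $P/(u-1)P$ is free abelian on the $\langle u\rangle$-orbits of basis elements. If $q\in C(u)$, then $qe$ and $e$ have the same non-zero image in it. So $q$ sends some element of the support of $e$ into the $\langle u\rangle$-orbit of an element of that support. The support is finite and $Q$ acts freely on the basis. Hence $\langle u\rangle$ has finite index in $C(u)$.

Let $\langle t\rangle$ be the normal core of $\langle u\rangle$ in $C(u)$, and let $k$ be its index in $C(u)$. The definable set $X=\{q^k:q\in C(u)\}$ lies between $\langle t^k\rangle$ and $\langle t\rangle$. Therefore $\langle t\rangle=\bigcup_{0\le i<k}t^iX$ is definable.

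We claim that $t^m\in C(t^n)$ if and only if $n\mid m$. The "if" direction and the case $n=0$ are clear. Suppose $n\neq0$ and $t^m\in C(t^n)$. Put $d=\gcd(m,n)$ and $g=(t^n-1)/(t^d-1)\in\Lambda$. Then $t^d\in C(t^n)$, and cancelling $t^d-1$ gives $M\subseteq gM$. So $0\ne M\subseteq\bigcap_i g^iP$, which forces $g$ to be a unit. Thus $n/d=g(1)=\pm1$, and the claim follows.

Addition and divisibility of exponents are now definable. They define multiplication by J. Robinson's argument [Ro], as in [DM]. Namely, $n(n+1)$ is the unique least common multiple $l$ of $n$ and $n+1$ with $(2n+1)\mid(2l-n)$, and

$$2mn=(m+n)(m+n+1)-m(m+1)-n(n+1).\qquad∎$$

For the rest of this section, fix such a $t$ and the copy of arithmetic $\mathcal N=\langle t\rangle$. Let $M\le P$ be an arbitrary admissible module.

**Lemma 4.** *The action $\mathbb Z[t]\times M\to M$ is definable.*

*Proof.* For $z\in\mathbb Z$ and $x,y\in M$, we claim that

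$$y=zx\iff\forall n\ge1:\ (t^{nz}-1)x-(t^n-1)y\in(t^n-1)^2M.$$

By (1) and (F1), the right side says that $zx-y\in(t^n-1)M$ for all $n\geq 1$. By (F2), this means $y=zx$. So multiplication by integers is definable. Next, for $f\in\mathbb Z[t]$,

$$y=f(t)x\iff\forall a\ge2:\ y-f(a)x\in(t-a)M.$$

Indeed, the right side says that $y-f(t)x\in(t-a)M$ for all $a\ge 2$, and (F3) applies. ∎

In particular, the subgroups $fM$ are definable uniformly in $f\in\mathbb Z[t]$. The next lemma is an analogue of Gödel's $\beta$-function.

**Lemma 5 (sequences).** *Suppose that some $e\in M$ has trivial stabilizer in $Q$. Then every homomorphism $\pi\colon F\to Q$ is definable.*

*Proof.* Choose an integer $b$ greater than twice the absolute value of every coefficient of $e$. For $0\le j\le n$ put

$$f_j=t-(b+j),\qquad h_j=\prod_{0\le i\le n,\ i\ne j}f_i.$$

Given $u\in M$, at most one $q\in Q$ satisfies

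$$u-h_j\,qe\in f_jM.\tag{2}$$

For if $q$ and $q'$ both do, then $qe-q'e\in f_jP$ by (F1). All coefficients of $qe-q'e$ have absolute value less than $b$. So $qe=q'e$ by (F3), and $q=q'$.

Let $\beta(u,n,j)$ be the solution of (2), when it exists. This partial function is definable by Lemma 4. For any $q_0,\dots,q_n\in Q$, the element $u=\sum_jh_j\,q_je$ satisfies $\beta(u,n,j)=q_j$ for all $j$, because $f_j$ divides $h_i$ when $i\ne j$.

Let $w\in F$ have letters $y_1,\dots,y_n$. Then $\pi(w)=q$ if and only if some $u\in M$ satisfies

$$\beta(u,n,0)=1,\qquad\beta(u,n,j)=\beta(u,n,j-1)\,\pi(y_j)\ \ (1\le j\le n),\qquad\beta(u,n,n)=q.$$

This is a first-order condition, with the images of the generators of $F$ as parameters. ∎

**Lemma 6 (sums).** *Let $Y$ be a definable set and $m\colon Y\times\mathcal N\to M$ a definable function. Then the function $(y,n)\mapsto\sum_{j=1}^n m(y,j)$, for $n\ge1$, is definable.*

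*Proof.* Write $m_j=m(y,j)$ and $\sigma=m_1+\dots+m_n$. For an integer $N\ge2$ and $1\le j\le n$, put

$$T=t^N-1,\qquad f_j=N+T^j,\qquad h_j=\prod_{1\le i\le n,\ i\ne j}f_i.$$

The $f_j$ are monic polynomials in $t$. No two share a complex root, since $|T|=N^{1/j}$ at every root of $f_j$. So they are pairwise coprime in $\Lambda$. Modulo $T$ we have $h_j\equiv N^{n-1}$ and $f_1\cdots f_n\equiv N^n$.

We claim that $s\in M$ equals $\sigma$ if and only if, for every $N\ge2$, there is $u\in M$ with

$$u-h_jm_j\in f_jM\ \ (1\le j\le n)\qquad\text{and}\qquad u-N^{n-1}s\in TM.\tag{3}$$

The polynomials involved are computable from $(N,n,j)$. By Lemma 4, this condition is therefore a single first-order formula in $(y,n,s)$, with $N$ and $j$ quantified over $\mathcal N$.

The element $u_0=\sum_jh_jm_j$ satisfies (3) for $s=\sigma$. Conversely, let $u$ satisfy (3) for some $s$. By (F1),

$$u-u_0\in\bigcap_jf_jP=f_1\cdots f_nP\subseteq N^nP+TP.$$

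Hence $N^{n-1}(s-\sigma)\in N^nP+TP$. The abelian group $P/TP$ is torsion-free, so $s-\sigma\in NP+TP$. If this holds for every $N\ge2$, then $s=\sigma$ by (F2). ∎

**Corollary 7.**

1. *If $X\subseteq\mathcal N$ and $a\colon X\to M$ are definable, then the subgroup generated by $a(X)$ is definable.*
2. *If $\pi\colon F\to Q$ is a definable epimorphism, then the action $\mathbb ZF\times M\to M$ is definable. In particular, every finitely generated submodule of $M$ is definable.*

*Proof.* Apply Lemma 6 to the sums $\sum_jz_j\,a(x_j)$ and $\sum_jz_j\,\pi(w_j)v$. Here $v\in M$, and the finite sequences of $z_j\in\mathbb Z$, $x_j\in X$ and $w_j\in F$ are coded in $\mathcal N$. The summands are definable by Lemma 4. ∎

## 4. Proof of Theorem B

We use three classical results. Let $F$ be free on $x_1,\dots,x_r$, let $R$ be a normal subgroup, and put $Q=F/R$.

**(G1)** (Magnus; Remeslennikov–Sokolov [RS].) Let $\partial w\in(\mathbb ZQ)^r$ be the row of Fox derivatives of $w\in F$. The map $w\mapsto(\partial w,wR)$ induces an isomorphism from $F/R'$ onto

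$$\Big\{(a,q)\in(\mathbb ZQ)^r\rtimes Q:\ \sum_i a_i(x_i-1)=q-1\Big\}.$$

In particular, $\partial$ embeds the $\mathbb ZQ$-module $R/R'$ in $(\mathbb ZQ)^r$.

**(G2)** (Magnus, Witt; see [MKS, Ch. 5].) The lower central factor $\gamma_jR/\gamma_{j+1}R$ of the free group $R$ embeds naturally in the tensor power $(R/R')^{\otimes j}$ over $\mathbb Z$. If $R$ is non-abelian, the upper and lower central series of $R/\gamma_{c+1}R$ coincide.

**(G3)** (Kropholler–Linnell–Moody [KLM].) If $Q$ is torsion-free and solvable, then $\mathbb ZQ$ is a left and right Ore domain.

A tensor power of $(\mathbb ZQ)^r$ with the diagonal action is a free $\mathbb ZQ$-module, since $Q$ permutes a $\mathbb Z$-basis freely. So by (G1) and (G2),

$$\gamma_jR/\gamma_{j+1}R\ \text{ embeds in a free }\mathbb ZQ\text{-module for every }j\ge1.\tag{4}$$

Now let $G,K,Q$ be as in Theorem B. Let $1=Z_0<Z_1<\dots<Z_c=K$ be the upper central series of $K$, and choose $1\ne e\in Z_1$. The stabilizer of $e$ in $Q$ is finite, hence trivial. Thus $K=C_G(e)$. It follows that $K$, $Q$ and all $Z_i$ are definable, and that each $Z_{i+1}/Z_i$ is an admissible module.

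Fix an epimorphism $F\to G$. Lemmas 3 and 5 give a copy of arithmetic for which the composite $\pi\colon F\to Q$ is definable. Its kernel $R$ consists of the words whose images commute with $e$, so it is arithmetical. The subgroups $R_j=\gamma_jR$ are recursively enumerable relative to $R$, so they are arithmetical too.

By Proposition 2, it suffices to show that $F\to G/Z_i$ is definable for all $i$. We use descending induction, starting from $i=c$.

Suppose that $F\to G/Z_{i+1}$ is definable. Put $H=G/Z_i$ and $L=Z_{i+1}/Z_i$, and let $\varepsilon\colon F\to H$ be the induced map. Then $\varepsilon(R)$ centralizes $L$, and $\varepsilon(R_{c+1})=1$. By the inductive hypothesis, the group

$$E=\{(h,w)\in H\times F:\ hL=\varepsilon(w)L\}$$

is definable. Identify $L$ with $L\times1$. For $w\in F$ write $w^\sharp=(\varepsilon(w),w)$, and use the same notation for subgroups of $F$. Then $E=L\rtimes F^\sharp$. We must show that $F^\sharp$, the graph of $\varepsilon$, is definable.

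Each $R_j^\sharp$ centralizes $L$, so it is normal in $E$. The subgroups

$$E_j=\{(h,w)\in E:w\in R_j\}=L\times R_j^\sharp$$

are definable, and so is $R_{c+1}^\sharp=1\times R_{c+1}$. We show next that $R_j^\sharp$ is definable for $j=c,\dots,1$.

Suppose that $R_{j+1}^\sharp$ is definable. Then $V_j=E_j/R_{j+1}^\sharp$ is a definable abelian group. The conjugation action of $E$ on it factors through $E/E_1=Q$. As a $Q$-module,

$$V_j=L\oplus U_j,\qquad\text{where }U_j=R_j^\sharp/R_{j+1}^\sharp\cong R_j/R_{j+1}.$$

So $V_j$ is admissible by (4). It is enough to define $U_j$ inside $V_j$.

**The case $j\ge2$.** Given $w_1,\dots,w_j\in R$, choose any $a_1,\dots,a_j\in E_1$ with these second coordinates. Since $L$ is central in $E_1$,

$$[a_1,\dots,a_j]=[w_1,\dots,w_j]^\sharp.$$

So the class of $[w_1,\dots,w_j]^\sharp$ in $V_j$ is a definable function of $(w_1,\dots,w_j)$. These classes generate $U_j$, which is therefore definable by Corollary 7(1).

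**The case $j=1$.** Let $U$ be the submodule spanned by a maximal $\mathbb ZQ$-independent subset of $U_1$. By (G1) and (G3), this subset has at most $r$ elements. So $U$ is definable by Corollary 7(2). By maximality, and because $L$ is a torsion-free $\mathbb ZQ$-module,

$$U_1=\{v\in V_1:\ \rho v\in U\text{ for some }0\ne\rho\in\mathbb ZQ\}.$$

The set of elements of $\mathbb ZF$ with non-zero image in $\mathbb ZQ$ is arithmetical. Hence $U_1$ is definable by Corollary 7(2).

**The complement.** We now know that $R^\sharp$ is definable. So $\bar E=E/R^\sharp=L\rtimes Q$ is a definable group, where we identify $Q$ with $F^\sharp/R^\sharp$. It remains to define this complement.

Choose $a\ne1$ in the last non-trivial term of the derived series of $Q$. We claim that

$$Q=\{g\in\bar E:\ gag^{-1}\text{ commutes with }a\}.$$

Write $g=lq$ with $l\in L$ and $q\in Q$, and put $b=qaq^{-1}$. Then $b$ commutes with $a$, and $gag^{-1}=\big((1-b)l\big)\cdot b$. This element commutes with $a$ exactly when $(a-1)(1-b)l=0$. Both $a$ and $b$ have infinite order, so by (F1) this means $l=0$. The claim follows.

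Thus $F^\sharp$ is definable. This completes the induction and proves Theorem B. ∎

## 5. Free solvable, free polynilpotent and rigid groups

### Proof of Theorem A and of the first part of Corollary C

Let $F$ be free of finite rank at least 2. Let $Q=F/R$ be non-trivial, torsion-free and solvable, with arithmetical word problem. For $c\ge1$ put $G=F/\gamma_{c+1}R$ and $K=R/\gamma_{c+1}R$.

The word problem of $G$ is arithmetical. The group $R$ is non-abelian, because $F$ is not solvable. By (G2) and (4), Theorem B applies to $G$.

Every non-nilpotent free polynilpotent group of finite rank has this form, with $Q$ a free polynilpotent group having one step fewer. Such a $Q$ is recursively presented, and it is torsion-free by (G2). In particular, $S_{r,d}$ arises from $R=F^{(d-1)}$ and $c=1$. ∎

### Proof of the second part of Corollary C

Let $G$ be finitely generated and rigid, with a series of length $m\ge2$. Put $M=G_m$ and $Q=G/M$. Then $Q$ is non-trivial, torsion-free, solvable and rigid. We show that $M$ embeds in a free $\mathbb ZQ$-module and that the word problem of $G$ is arithmetical. By induction on $m$, we may assume the latter for $Q$, which is abelian when $m=2$.

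Choose an epimorphism $\varepsilon\colon F\to G$ and put $R=\varepsilon^{-1}(M)$. Let $D$ be the division ring of fractions of $\mathbb ZQ$, given by (G3). The module $M$ is torsion-free, so it embeds in $D\otimes_{\mathbb ZQ}M$.

Ore localization is exact, so by (G1) the space $D\otimes_{\mathbb ZQ}R/R'$ is a subspace of $D^r$. It maps onto $D\otimes_{\mathbb ZQ}M$, which we may therefore identify with $D^k$ for some $k\le r$. Extend this map linearly to $D^r$. We obtain an $r\times k$ matrix $\Phi$ over $D$ with

$$\varepsilon(w)=(\partial w)\Phi\qquad\text{for all }w\in R.$$

Choose $0\ne\rho\in\mathbb ZQ$ such that $\Phi\rho$ has entries in $\mathbb ZQ$. Then $v\mapsto v\rho$ embeds the left module $M$ in $(\mathbb ZQ)^k$. Moreover, a word $w$ is trivial in $G$ if and only if $w\in R$ and $(\partial w)\Phi\rho=0$. This condition is arithmetical. So Theorem B applies with $K=M$. ∎

### The models of the theory of $S_{r,d}$

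Fix $\widetilde{\mathbb Z}\equiv\mathbb Z$. Then $S_{r,1}(\widetilde{\mathbb Z})\cong\widetilde{\mathbb Z}^{\,r}$.

Given $\widetilde Q=S_{r,d-1}(\widetilde{\mathbb Z})$, let $\mathcal A$ be its non-standard group ring. This is the convolution ring of those functions $\widetilde Q\to\widetilde{\mathbb Z}$ whose support and values are listed by a sequence coded in $\widetilde{\mathbb Z}$, possibly of non-standard length.

The isomorphism in (G1) is arithmetical, so it transfers from $\mathbb Z$ to $\widetilde{\mathbb Z}$. This gives

$$S_{r,d}(\widetilde{\mathbb Z})\cong\Big\{(a,q)\in\mathcal A^r\rtimes\widetilde Q:\ \sum_{i=1}^ra_i(x_i-1)=q-1\Big\}.$$

By Theorem A(3), this recursion produces exactly the groups elementarily equivalent to $S_{r,d}$.

## 6. Proof of Theorem D

Write $G=M\rtimes Q$, where $M$ is the free $\mathbb ZQ$-module with basis $\bar e=(e_1,\dots,e_k)$. Let $\bar x$ be a finite generating tuple of $Q$.

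In both parts, $Q$ has arithmetical word problem. It also has an element of infinite order, since finitely generated solvable torsion groups are finite. The subgroup $M=C_G(e_1)$ is definable and is an admissible $G/M$-module. Lemmas 3 and 5 and Corollary 7 give a copy of arithmetic $\mathcal N$ and definable surjections

$$\pi\colon F\to G/M,\qquad\mu\colon(\mathbb ZF)^k\to M,\quad\mu(\rho_1,\dots,\rho_k)=\sum_i\rho_ie_i.$$

### Part (1)

It suffices to define the complement $Q$ as a subset of $G$. Indeed, a word in $\bar x,\bar e$ can be computably rewritten as $\mu(\bar\rho)\,w(\bar x)$, and $w(\bar x)$ is the unique element of $Q$ above $\pi(w)$. The word problem of $G$ is arithmetical, so Proposition 2 will then apply.

For subsets $X,Y\subseteq Q$ that are definable in $G$, put

$$S(X,Y)=\{g\in G:\ gxg^{-1}\in Y\text{ for infinitely many }x\in X\}.$$

This set is definable, because "infinitely many" says that the word lengths of the elements $xM$ are unbounded.

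We have $S(X,Y)\subseteq Q$. Indeed, let $g=mq$ with $m\in M$ and $q\in Q$. Then $gxg^{-1}\in Q$ only if $qxq^{-1}$ fixes $m$, and a non-zero $m$ has finite stabilizer.

Let $A$ be the last infinite term of the derived series of $Q$. Then $A'$ is finite, so $C_A(b)$ has finite index in $A$ for every $b\in A$. The subgroup $MA$ is definable, because the preimage of $A$ in $F$ is arithmetical.

Suppose we find a definable $Y\subseteq Q$ such that every element of $A$ commutes with infinitely many elements of $Y$. Then $A=S(Y,Y)\cap MA$ is definable. Since $A$ is infinite and normal in $Q$, it follows that $Q=S(A,A)$ is definable.

To find $Y$, take $t\in Q$ with $\mathcal N=\langle tM\rangle$. By (F1), $C_G(t)\subseteq Q$. So $\langle t\rangle=\{g\in C_G(t):gM\in\mathcal N\}$ is definable. There are two cases.

- If every element of $A$ has finitely many conjugates under $\langle t\rangle$, take $Y=\langle t\rangle$.
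- Otherwise some element of $A$ has an infinite set $X\subseteq A$ of such conjugates, and $X$ is definable. Take $Y=X^{-1}X$. For each $b\in A$, infinitely many elements of $X$ lie in one left coset of $C_A(b)$. So $Y\cap C_A(b)$ is infinite.

This proves (1).

### Part (2)

Fix a finite presentation of $Q$ on $\bar x$. Take $(\bar x,\bar e)$ as the only parameters in the definitions of $M,\mathcal N,\pi,\mu$, and replace them by variables $(\bar y,\bar v)$. The module $(\mathbb ZQ)^k$ with its $Q$-action is interpreted in $\mathbb Z$ as a quotient of $(\mathbb ZF)^k$. Let $\theta(\bar y,\bar v)$ say the following about an ambient group $H$:

- $M$ is an abelian normal subgroup, and $\mathcal N$ is a ring satisfying $\tau_Q$;
- $\pi$ induces an isomorphism $Q(\mathcal N)\to H/M$ taking the distinguished generators to $\bar yM$;
- $\mu$ induces an isomorphism $(\mathbb ZQ)^k(\mathcal N)\to M$, equivariant with respect to $\pi$, taking the standard basis to $\bar v$;
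- $\bar y$ satisfies the defining relations of $Q$.

Then $G\models\theta(\bar x,\bar e)$.

Suppose that $H$ is finitely generated and $H\models\theta(\bar y,\bar v)$. Then $Q(\mathcal N)\cong H/M$ is finitely generated, so $\mathcal N\cong\mathbb Z$ by Lemma 1. Hence $\bar x\mapsto\bar yM$ defines an isomorphism $Q\to H/M$, and $M$ is the free $\mathbb ZQ$-module on $\bar v$. By the last clause, $\bar x\mapsto\bar y$ splits the extension. So $(\bar x,\bar e)\mapsto(\bar y,\bar v)$ extends to an isomorphism $G\to H$.

Thus $G$ is QFA. Taking $H=G$ shows that $\theta$ defines the orbit of a generating tuple, so $G$ is prime, as in Proposition 2. ∎
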